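# Exact Trap-Averaged Correlations at the Pairing Transition of a Two-Dimensional Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the trap-averaged first-order correlation function $g_1(r)$ of a two-dimensional Fermi gas from the two-channel Hamiltonian of a narrow Feshbach resonance. We prove that one explicit formula holds above, at, and just below the pairing threshold, with errors that vanish as a power of the resonance coupling. At threshold $g_1\propto r^{-2}$ over a diverging number of decades, on both sides of the BEC-BCS crossover. This power law comes from the normal wings of the cloud and occurs even where all local correlations provably decay exponentially. A large, interaction-independent exponent therefore does not identify the universality class. At larger distances, the Kosterlitz flow equations give a critical trap-averaged exponent $1/4+15/(8\ln r)$.

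---

In a uniform two-dimensional superfluid, phase correlations fall off as $r^{-\eta}$. The theory of Berezinskii, Kosterlitz, and Thouless (BKT) fixes $\eta=1/4$ at the transition [1,2], and a proof for the XY model has recently appeared [3]. Interference experiments on the center of trapped Bose gases find exponents of this size [4].

The momentum distribution of a whole cloud behaves differently. In a Fermi gas, Murthy *et al.* [5] saw its Fourier transform change from exponential to algebraic decay, with an exponent near 1.4 at the transition throughout the BEC-BCS crossover. They took this constancy as evidence for a common BKT universality class and left the mechanism open. Boettcher and Holzmann [6] combined spin-wave theory with an assumed correlation length for the normal gas and found indications that the normal wings raise the exponent. Approximate pair-fluctuation theories also produce apparent power laws [7,8]. Rigorous derivations of order-parameter theories concern Bose gases [9] or start from the BCS functional [10].

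Two questions remain. Does the trap average of an interacting Fermi gas contain a true power law with a crossover-independent exponent? And how is that exponent related to $1/4$? The difficulty is that a cloud at or below the transition contains a critical region, where perturbation theory fails.

In this work, we answer the first question with a theorem for narrow resonances. The power law exists, and its exponent is exactly 2. We answer the second within the standard BKT renormalization group.

We consider the two-channel model [11] on a periodic square lattice of $N^2$ sites,

$$
H=\sum_{\sigma}c_\sigma^\dagger(-\nabla^2-\mu+V)c_\sigma+b^\dagger(-t_b\nabla^2+\nu+2V)b-g\sum_x\big(b_x^\dagger P_x+P_x^\dagger b_x\big). \tag{1}
$$

Here $P_x=c_{x\downarrow}c_{x\uparrow}$, $b_x$ annihilates a molecule, and $\nu$ is the detuning measured from $2\mu$. The atomic hopping and the lattice spacing are set to one. The molecular hopping $t_b>0$ is fixed, and $\mu$ lies in any fixed bounded interval. The atoms form a Fermi sea when $\mu$ is inside the band, and the gas is on the bosonic side when $\mu$ is below it. Small $g$ means a narrow resonance.

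Let $E_k=4-2\cos k_1-2\cos k_2-\mu$ and $\Omega_n=(2n+1)\pi T$, and define

$$
\chi=T\sum_n\!\int\!\frac{d^2k}{(2\pi)^2}\frac1{\Omega_n^2+E_k^2},\qquad B=T\sum_n\!\int\!\frac{d^2k}{(2\pi)^2}\frac1{(\Omega_n^2+E_k^2)^2},\qquad m=\nu-g^2\chi . \tag{2}
$$

The mean-field pairing threshold is $m=0$. Critical fluctuations become strong at the Ginzburg length $\xi=t_b/(g^2\sqrt{BT})$.

The trap is harmonic with finite depth, $2V_x=\min(\omega^2|x|^2,1)$, and $N=\lfloor4/\omega\rfloor$. With $\rho_1(x,y)=\langle b_x^\dagger b_y\rangle$, the Fourier transform of the molecular momentum distribution in the thermodynamic limit is

$$
g_1(\mathbf r)=\lim_{\omega\to0}\omega^2\sum_x\rho_1(x,x+\mathbf r). \tag{3}
$$

Our statements hold for every limit point.

**Theorem 1.** *For each $0<\alpha<1$ there are $\delta,g_0>0$ with the following property. Suppose that $g<g_0$ and*

$$
g^{\delta}\le T\le1,\qquad g^{-\alpha}\le r\le g^{-2+\alpha},\qquad-\min(g^{2+\alpha},r^{-2})\le m\le1 .
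$$

*Then, uniformly in these parameters and in $\mu$,*

$$
g_1(\mathbf r)=\frac{T}{r^2}\Big[\Psi+O(g^\delta)(1+\Psi)\Big],\qquad
\Psi=\begin{cases}sK_1(s),&m\ge0,\\ 1+r^2/r_*^2,&m\le0,\end{cases} \tag{4}
$$

*where $K_1$ is the modified Bessel function, $s=r\sqrt{m/t_b}$, and $r_*=g^2\sqrt{2BT/\pi}/|m|$.*

The form of $\Psi$ is what one would guess for an ideal Bose gas [12] surrounding a Thomas–Fermi core. The theorem shows that it is asymptotically exact for interacting fermions, including the critical region. The local exponents $-d\ln g_1/d\ln r$ of the leading term are:

| Regime | $g_1(r)$ | Exponent |
|---|---|---|
| above threshold | $TsK_1(s)/r^2$ | $2+sK_0(s)/K_1(s)$ |
| at threshold | $T/r^2$ | $2$ |
| below threshold | $T/r^2+T/r_*^2$ | $2/(1+r^2/r_*^2)$ |

The four qualitative observations of Ref. [5] all appear. Exponential decay gives way to a power law. The exponent at that point is large and constant across the crossover. It decreases on further cooling. Finally, the change coincides with the onset of a condensate peak, represented by the plateau $T/r_*^2$.

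The value 2 is insensitive to the precise location of the transition. Equation (4) gives $\Psi\to1$ in the whole window $|m|\le g^{4-\alpha/2}$. This contains the point $m\simeq-(t_b/\pi\xi^2)\ln\xi$ where classical field theory places the BKT transition [13]. Part of the window is provably normal, as our second result shows. Below, $O^*(X)$ denotes a quantity bounded by $X$ times a fixed power of $\beta\ln(1/g)$, where $\beta=1/T$.

**Theorem 2.** *There are positive $C_1$, $1/c$ and $1/\kappa$, bounded by a fixed polynomial in $\beta$, such that the following holds for $g$ and $T$ as above. If $V=0$ and $C_1g^4\le m\le3$, then for all large $N$*

$$
\rho_1(x,y)=T(-t_b\nabla^2+m)^{-1}_{xy}+O^*\!\Big(g^2+\frac{g^4}{m}\Big)e^{-c\sqrt m|x-y|}+O^*(1)\,e^{-\kappa|x-y|}. \tag{5}
$$

This is a rigorous Ginzburg criterion, uniform in the volume. It excludes algebraic order down to $m$ of order $g^4$. It also justifies the Gaussian pair propagator [14] down to within logarithms of that scale.

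The mechanism behind Eq. (4) is now simple to state. A shell with potential energy $u=2V$ has correlation length $\sqrt{t_b/(m+u)}$. At threshold, only shells with $u\lesssim t_b/r^2$ are coherent over the distance $r$, and their area is proportional to $r^{-2}$. The critical shell has width of order $g^4$ in $u$. We bound its contribution through the free energy, which requires no knowledge of its phase.

For $C_1g^4\le m\le g^{4-\alpha/2}$, every shell has exponentially decaying correlations, and yet $g_1\simeq T/r^2$ over the entire range of Theorem 1. The exponent is a property of the trap. In a potential $V\propto|x|^p$ with $p>2$, its value at $m=0$ is $4/p$, which offers a direct experimental test.

The result also covers gases dominated by fermions. At $m=g^{4-\alpha/2}$ the central molecule density is $O(T\ln(1/g))$. For $\mu$ inside the band and $T\ll1/\ln(1/g)$, this is negligible compared with the Fermi sea.

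We now turn to $r\gg\xi$, where vortices matter. Here we assume the Kosterlitz flow equations [2] for the uniform gas, so what follows is a renormalization-group result and not a theorem. Let $l=\ln(r/r_0)$, where $r_0$ is a nonuniversal length. Let $Q\propto m_c-m$ measure the distance of the trap center from the BKT point $m_c$. For $l\to\infty$ at fixed $Ql^2>-\pi^2$, we find

$$
g_1(r)\propto\frac{\Phi(Ql^2)}{r^{1/4}\,l^{15/8}},\qquad \Phi(z)=\int_{-\pi^2}^{z}\Big(\frac{\sinh\sqrt v}{\sqrt v}\Big)^{1/8}dv . \tag{6}
$$

At the transition the local exponent is therefore

$$
\eta_{\rm trap}(r)\simeq\frac14+\frac{15}{8\ln(r/r_0)} . \tag{7}
$$

The correction arises because the coherent area shrinks as $l^{-2}$. Related logarithms occur in the trap-size scaling of central correlations [15]. Convergence is very slow: Eq. (7) falls below 0.35 only for $r/r_0>10^8$.

The measured value 1.4 lies between the limits 2 and $1/4$. We do not claim to compute it, since that experiment used a finite cloud at a broad resonance. Nor do we prove the existence of the BKT phase.

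In conclusion, we derived the trap-averaged correlation function of an interacting Fermi gas through its pairing threshold, with controlled errors. It contains an exact power law whose exponent is independent of the interactions and is set by the trap geometry. The BKT exponent emerges only at much larger distances. The crossover at $r\sim\xi$ and the extension to broad resonances remain open.

---

# SUPPLEMENTAL MATERIAL

Constants $C$, $1/c$ and $1/\kappa$ are bounded by a fixed polynomial in $\beta$ and are independent of $g$ and $N$. Constants written $C(g)$ may depend on everything except $N$ and $\omega$. Since $\beta\le g^{-\delta}$, any $O^*(g^a)$ with fixed $a>0$ is $O(g^\delta)$ for small enough $\delta$. We always take $N\to\infty$ at fixed $g$, so momentum sums may be replaced by integrals. Complex fields are treated as two-component real fields when differentiated. We write $\hat q^2=4-2\cos q_1-2\cos q_2$ and $m_\pm=\max(\pm m,0)$.

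## I. Extracting a classical action

Reduction to the static Matsubara mode is a familiar approximation near a thermal transition [16]. Here we carry it out exactly.

Let $h_b=-t_b\nabla^2+\nu+2V$, and let $H_f$ be the first term of Eq. (1). Our assumptions give $\nu\ge cg^2$. The free molecular propagator is

$$
\mathcal C(\tau)=\frac{e^{-\tau h_b}}{1-e^{-\beta h_b}}=\Gamma+\mathcal C'(\tau),\qquad\Gamma=(\beta h_b)^{-1},\qquad 0<\tau\le\beta,
$$

where $\mathcal C'$ has zero time average. The Dyson series and Wick's theorem for the molecules give

$$
Z=Z_b\sum_n\frac{g^{2n}}{n!}\int\prod_i\mathcal C(X_i,Y_i)\,{\rm Tr}\Big[\mathcal T e^{-\beta H_f}\prod_iP^\dagger(X_i)P(Y_i)\Big]. \tag{S1}
$$

Here $Z_b$ is the free molecular partition function, and the integral runs over sites and imaginary times. By Hölder's inequality each trace is at most ${\rm Tr}\,e^{-\beta H_f}$ in modulus, so the series converges absolutely.

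We write the factors $\Gamma$ as moments of a complex Gaussian field $\varphi$ and resum. This yields

$$
Z\propto\int d\varphi\,e^{-S(\varphi)},\qquad S(\varphi)=\beta(\varphi,h_b\varphi)-F(g\varphi). \tag{S2}
$$

The function $e^{F(\Delta)}$ is the sum in (S1), with $\mathcal C$ replaced by $\mathcal C'$ and $H_f$ by $H_\Delta=H_f-\sum_x(\bar\Delta_xP_x+\Delta_xP_x^\dagger)$. We set $F_0=\ln{\rm Tr}\,e^{-\beta H_\Delta}$ and denote averages with weight $e^{-S}$ by $\mathbb E$.

**Lemma 1.** *For small $g$, the function $F$ is real, smooth, and invariant under global phase rotations and complex conjugation. For $1\le p\le6$, uniformly in $\Delta$,*

$$
|\partial_{x_1}\!\cdots\partial_{x_p}F|\le Ce^{-\kappa\,{\rm diam}(x_1,\dots,x_p)} . \tag{S3}
$$

*The same bound holds for $F-F_0$ with an extra factor $g^2$. The derivative of $F$ with respect to one on-site energy or one hopping amplitude is at most $C$, also when hoppings are partly switched off. Finally,*

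$$
\rho_1(x,y)=\mathbb E\,\bar\varphi_x\varphi_y+\mathcal C'(\beta)_{xy}+O^*(g^2)e^{-\kappa|x-y|},\qquad|\mathcal C'(\tau)_{xy}|\le Ce^{-\kappa|x-y|}. \tag{S4}
$$

**Proof.** The propagator $\mathcal C'$ is a function of $h_b$ whose only poles are at $2\pi in/\beta$ with $n\ne0$. Write it as a resolvent integral along a contour at distance $1/\beta$ from an interval containing the spectrum. The Combes–Thomas bound [17] gives $|\mathcal C'_{xy}|\le Ce^{-\kappa_0|x-y|}$, with $\kappa_0$ of order $1/\beta$. Differentiating the resolvent shows that the derivative of $\mathcal C'$ with respect to a local parameter decays away from that site.

After a particle-hole transformation of one spin state, $H_\Delta$ has a Hermitian one-body Hamiltonian $\mathfrak h$, in which $\Delta$ is an on-site term. Its propagator is $f(\mathfrak h)$, where $f(z)=e^{-\tau z}/(1+e^{-\beta z})$. We have $|f|\le1$ in the strip $|{\rm Im}\,z|\le\pi/2\beta$.

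Conjugating $\mathfrak h$ by $e^{\kappa_0|x-y|}$ keeps its numerical range in this strip, whatever $\Delta$ is. For any matrix $A$, the norm $\|f(A)\|$ is at most $1+\sqrt2$ times the supremum of $|f|$ on its numerical range [18]. Hence $|f(\mathfrak h)_{xy}|\le3e^{-\kappa_0|x-y|}$.

Expand $F-F_0$ in cumulants of the quasi-free state of $H_\Delta$. Each derivative in $\Delta$ adds one bilinear vertex. The fermionic tree formula [19] expresses a cumulant as a sum over spanning trees. Each tree line carries a propagator. The remaining fields give a probability average of determinants, whose entries are propagators multiplied by inner products $(e_i,e_j)$ of unit vectors.

Such a determinant is a time-ordered expectation of norm-one fields in the Gibbs state of $\mathfrak h\otimes1$. By Hölder's inequality it is at most one in modulus, as in Ref. [20]. There are $(n+p)^{n+p-2}$ trees on $n$ interaction vertices and $p$ external vertices, and each vertex has at most four fields. We use half of the decay to sum over positions. The term of order $n$ is then bounded by

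$$
C^{p}(Cg^2)^n\frac{(n+p)^{n+p-2}}{n!}\,e^{-\kappa\,{\rm diam}},\qquad\kappa=\kappa_0/2 .
$$

This is summable for small $g$, which proves (S3). The same estimate bounds the parameter derivatives and the connected correlation of $P$ and $P^\dagger$ at fixed times. Reality follows term by term from reversing imaginary time. The invariances follow from those of $H_f$.

Wick's theorem also gives the exact molecular propagator as $\mathcal C+g^2\mathcal C*\Pi*\mathcal C$, where $\Pi=\langle\mathcal TPP^\dagger\rangle$. Its zero-frequency part is

$$
\Gamma+g^2\Gamma\,\mathbb E[\bar\partial\partial F+\bar\partial F\,\partial F]\,\Gamma .
$$

By Gaussian integration by parts, this is the covariance of $\varphi$. At nonzero frequency, only $\mathcal C'$ and the connected part of $\Pi$ at fixed $\varphi$ contribute, because one-point functions at fixed $\varphi$ are independent of time. Both decay exponentially, which gives (S4). ∎

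## II. Bounds on the nonlinear terms

Sections II–IV concern a uniform gas. Write

$$
F(\Delta)=F(0)+(\Delta,K\Delta)-W(\Delta),\qquad D(\Delta)=W''(\Delta)=F''(0)-F''(\Delta),
$$

where $W$ starts at fourth order. The kernel $K$ is real and symmetric.

On constant fields, $F_0/N^2=f_0(|\Delta|^2)$, where

$$
f_0'(y)=\sum_n\int\frac{d^2k}{(2\pi)^2}\frac1{\Omega_n^2+E_k^2+y}.
$$

Thus $f_0'(0)=\beta\chi$ and $f_0''(0)=-\beta B$. Also $f_0''<0$ and $f_0'(0)-f_0'(y)\ge c\min(y,1)$.

Let $U(\Delta)$ be the value of $W/N^2$ on a constant field, and let $w(z)=|z|^4/(1+|z|^2)$. The function $w$ is convex in $z$ and in $|z|^2$. Adding the correction $F-F_0$ by means of Lemma 1, we obtain

$$
|\hat K(0)-\beta\chi|\le Cg^2,\qquad|\hat K(q)-\hat K(0)|\le C\hat q^2, \tag{S5}
$$

$$
U''\ge c\min(|\Delta|^2,1),\qquad U\ge cw,\qquad U=\tfrac12\beta B|\Delta|^4\big[1+O^*(g^2+|\Delta|^2)\big]. \tag{S6}
$$

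For a general field, we measure the gradient near $x$ by a sum over bonds $b$,

$$
[\Delta]_x^2=\sum_be^{-\kappa|x-b|/4}|\nabla_b\Delta|^2 .
$$

Put $a_x=\min(1,|\Delta_x|)$ and $d_x=\min(1,[\Delta]_x)$.

**Lemma 2.** *For all fields $\Delta$ and $f$, and all $0<\theta<1$,*

$$
|D_{xy}|\le Ce^{-\kappa|x-y|/2}(a_x+d_x)^2, \tag{S7}
$$

$$
(f,Df)\ge-C\sum_x[\Delta]_x^2|f_x|^2-C\|\nabla f\|^2, \tag{S8}
$$

$$
\Big|W(\Delta)-\sum_xU(\Delta_x)\Big|\le\theta\sum_xU(\Delta_x)+C\theta^{-3}\sum_bw(\nabla_b\Delta). \tag{S9}
$$

**Proof.** Let $\Delta^x$ be the constant field with value $\Delta_x$. Summing gradients along a path gives

$$
|\Delta_z-\Delta_x|\le Ce^{\kappa|z-x|/8}[\Delta]_x .
$$

Since $F'''(0)=0$, Taylor's formula and (S3) with $p=2,3,4$ give (S7) at every point of the segment from $\Delta^x$ to $\Delta$. They also give

$$
|D_{xy}(\Delta)-D_{xy}(\Delta^x)|\le Ce^{-\kappa|x-y|/2}(a_x+d_x)d_x .
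$$

By (S6), $\sum_yD_{xy}(\Delta^x)=U''(\Delta_x)\ge ca_x^2$. Writing $f_y=f_x+(f_y-f_x)$, we find

$$
(f,Df)\ge\sum_x\Big\{\big[ca_x^2-C(a_x+d_x)d_x\big]|f_x|^2-C(a_x+d_x)^2|f_x|[f]_x\Big\}.
$$

Young's inequality absorbs the mixed terms into $ca_x^2|f_x|^2$, at the cost of $Cd_x^2|f_x|^2+C[f]_x^2$. This proves (S8).

Integrating (S7) along the segment gives

$$
|\Delta_x|\,|\partial_xW(\Delta)-\partial_xW(\Delta^x)|\le C|\Delta_x|[\Delta]_x(a_x+d_x)^2\le C\theta\,w(\Delta_x)+C\theta^{-3}w([\Delta]_x).
$$

The last step treats the cases $[\Delta]_x\le\theta|\Delta_x|$ and $[\Delta]_x>\theta|\Delta_x|$ separately. Apply this bound to $\lambda\Delta$ and integrate with $d\lambda/\lambda$ over $(0,1)$, using $w(\lambda z)\le\lambda^2w(z)$. Convexity in $|z|^2$ gives $\sum_xw([\Delta]_x)\le C\sum_bw(\nabla_b\Delta)$. Since $w\le CU$, rescaling $\theta$ proves (S9). ∎

## III. Correlations in the normal gas

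We now prove Theorem 2. Let $L$ be the operator with quadratic form $\mathbb E|\partial_\varphi h|^2$. Let $\mathcal L=L+S''$ act on $\varphi$-dependent vector fields. When $\mathcal L$ is strictly positive, the Helffer–Sjöstrand formula [21] states that

$$
{\rm Cov}(h_1,h_2)=\mathbb E(\partial_\varphi h_1,\mathcal L^{-1}\partial_\varphi h_2). \tag{S10}
$$

With $A=-t_b\nabla^2+m$, the Hessian is

$$
S''=2\beta A+g^2R,\qquad R=2(\beta\chi-K)+D(g\varphi). \tag{S11}
$$

This need not be positive on rough fields. We show that $L$ compensates for the negative part.

**Positivity:** For a fixed direction $v$, integration by parts gives

$$
\mathbb E[(\partial_vS)^2h^2]=\mathbb E[(\partial_v^2S)h^2]+2\mathbb E[(\partial_vS)\,h\,\partial_vh].
$$

Young's inequality turns this into

$$
\mathbb E[(\partial_vS)^2h^2]\le2\mathbb E[(\partial_v^2S)h^2]+4\|v\|_2^2\,\mathbb E|\partial_\varphi h|^2 . \tag{S12}
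$$

For a bond $b=(x,y)$ and a real component $i$, choose $v=h_b^{-1}(\delta_y-\delta_x)$ in that component. Then

$$
\partial_vS=2\beta\nabla_b\varphi^i-g(v,F').
$$

The heat kernel $p_\tau$ of $t_b\nabla^2$ satisfies $\|\nabla p_\tau\|_1\le C\tau^{-1/2}$. Hence $\|v\|_1\le C\nu^{-1/2}\le C/g$, and (S3) gives $|g(v,F')|\le C$. Moreover $(v,h_bv)\le1/t_b$, so $\|v\|_2^2\le C/g^2$ and $|\partial_v^2S|\le C$. Equation (S12) becomes

$$
\mathbb E[|\nabla_b\varphi|^2h^2]\le C\,\mathbb Eh^2+Cg^{-2}\,\mathbb E|\partial_\varphi h|^2 .
$$

Insert this into (S8), with $[\Delta]_x^2=g^2[\varphi]_x^2$ and with $h$ running over the components of the vector field. Together with (S5), this gives

$$
\mathcal L\ge(1-Cg^2)L+2\beta A-Cg^2(-\nabla^2)-Cg^4\ge\beta A \tag{S13}
$$

for $m\ge C_1g^4$ with suitable $C_1$.

Since $\mathbb E\varphi=0$ and $A^{-1}_{xx}=O^*(1)$, Eq. (S10) gives $\mathbb E|\varphi_x|^2=O^*(1)$. Applied to $|\varphi_x|^2$, it then gives $\mathbb E|\varphi_x|^4=O^*(1)$.

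**Decay:** Define $\|f\|_A^2=\mathbb E(f,Af)$ and $\sigma_z=c\sqrt m\,|z-y|$. Conjugation by $e^\sigma$ multiplies the Hessian entries by $\cosh(\sigma_z-\sigma_{z'})$ in the symmetric part of $\mathcal L$. By (S3), this changes it by at most $Cc^2m$ in norm. For small $c$, the conjugated operator is therefore at least $\beta A/2$ as a quadratic form.

Set $u=\mathcal L^{-1}\delta_y$ and $f=A^{-1}\delta_x$ in a fixed component. Testing the conjugated equations against their solutions gives

$$
\|e^{\sigma}u\|_A=O^*(1),\qquad\|e^{-\sigma}f\|_A=O^*(1)e^{-\sigma_x}. \tag{S14}
$$

**Comparison with the Gaussian propagator:** By (S10), $\mathbb E\,\varphi^i_x\varphi^i_y=\mathbb E\,u^i_x$. Average the equation $\mathcal Lu=\delta_y$, which removes $L$, and use (S11):

$$
\mathbb E\,u^i_x=\frac{A^{-1}_{xy}}{2\beta}-\frac{g^2}{2\beta}\,\mathbb E(f,Ru). \tag{S15}
$$

For the deterministic part of $R$, use (S5) and

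$$
\big(f,(\hat K(0)-K)u\big)=\tfrac12\sum_{z,z'}K_{zz'}(f_z-f_{z'})\cdot(u_z-u_{z'}).
$$

Its contribution is at most $C(1+g^2/m)$ times the product of the norms in (S14).

For the random part, (S7) and the fourth-moment bound give $(\mathbb E|D_{zz'}|^2)^{1/2}=O^*(g^2)e^{-\kappa|z-z'|/2}$. Since $f$ is deterministic and $A\ge m$, the Cauchy–Schwarz inequality bounds its contribution by $O^*(g^2/m)$ times the same product.

Summing (S15) over the two components, we obtain

$$
\mathbb E\,\bar\varphi_x\varphi_y=TA^{-1}_{xy}+O^*(g^2+g^4/m)\,e^{-c\sqrt m|x-y|}. \tag{S16}
$$

With (S4), this proves Theorem 2. ∎

Because $\mathcal C'(\beta)\le0$ as an operator, Eqs. (S4) and (S16) at $x=y$ also give the molecule density quoted in the main text.

**Adding a source:** Subtract $j\sum_x{\rm Re}\,\bar\varphi_x\varphi_{x+\mathbf r}$ from $S$, with $|j|\le\beta\nu/2$. Let

$$
p(j)=\lim_{N\to\infty}N^{-2}\ln\int d\varphi\,e^{-S}.
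$$

This limit exists by the argument of Sec. V and is convex in $j$. Denote its one-sided derivatives at zero by $G^\pm(\mathbf r)$.

For $m\ge C_1g^4$, the bound (S13) persists for small $|j|$, uniformly in $N$. To see this, include the source in the operator that defines $v$. A Neumann series shows that the bounds on $v$ change by at most a constant factor.

By (S10), the variance of the source observable is then at most $C(g)N^2$. Hence $p$ is differentiable at zero, and $G^+=G^-$ obeys (S16).

## IV. Free energy of the core

The next estimate holds whichever phase the gas is in.

**Lemma 3.** *Let $r\le g^{-2+\alpha}$ and $-\min(g^{2+\alpha},r^{-2})\le m\le C_1g^4$. With $\theta=g^{\alpha/10}$,*

$$
G^\pm(\mathbf r)=\frac{m_-}{Bg^4}+O^*\!\Big(\theta^{1/2}\frac{|m|}{g^4}+\theta^{-3/2}\Big). \tag{S17}
$$

**Proof.** Take $|j|\le j_1=\theta^{1/2}(|m|+\theta^{-2}g^4)$. Both $j_1r^2$ and $j_1/g^2$ vanish as powers of $g$.

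As a reference, use the Gaussian measure with inverse covariance

$$
A_j(q)=\beta t_b\hat q^2+g^2[\hat K(0)-\hat K(q)]+j(1-\cos q\cdot\mathbf r)+g^4\ \ge\ \tfrac12\beta t_b\hat q^2+g^4 .
$$

Its variance at a site is $O^*(1)$, and its pressure $p_G$ satisfies $p_G(j)-p_G(0)=O^*(|j|)$. Apart from $F(0)$, the rest of the action is

$$
-y\sum_x|\varphi_x|^2+W(g\varphi),\qquad y=j-\beta\nu+g^2\hat K(0)+g^4=j-\beta m+O^*(g^4).
$$

*Upper bound.* Apply (S9). Since $|y|=O^*(g^{2+\alpha})$ and $U\ge cw$, the maximum of $y|\varphi|^2-(1-\theta)U(g\varphi)$ is attained at $|g\varphi|^2=O^*(g^\alpha)$. By (S6), this maximum equals

$$
\frac{y_+^2}{2\beta Bg^4}\,[1+O^*(\theta)].
$$

It remains to average $\exp[C\theta^{-3}\sum_bw(g\nabla_b\varphi)]$. This is a convex function of the gradients, whose covariance matrix is at most a constant times the identity. By Jensen's inequality, replacing them with independent Gaussians of that constant variance can only increase the average.

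Since $w(z)\le\min(|z|^2,|z|^4)$ and $C\theta^{-3}g^2\ll1$, each bond then contributes a factor $1+O^*(\theta^{-3}g^4)$.

*Lower bound.* Use the Gibbs variational principle, with the reference Gaussian shifted by a constant $\varphi_0$ such that $|\varphi_0|^2=y_+/(\beta Bg^4)$. The relative entropy per site is $g^4|\varphi_0|^2$. By (S9), (S6) and Gaussian moments, the resulting contribution to the pressure is at least

$$
\frac{y_+^2}{2\beta Bg^4}-O^*\big(\theta y^2/g^4+|y|+\theta^{-3}g^4\big).
$$

We combine the two bounds, using $|y|\le\theta y^2/g^4+g^4/\theta$ and the same inequality for $j$. Up to a constant independent of $j$,

$$
p(j)=\frac{(j-\beta m)_+^2}{2\beta Bg^4}+O^*\!\big(j_1^2/g^4\big).
$$

By convexity, $G^\pm$ lie between the difference quotients of $p$ at $j=-j_1$ and $j=j_1$. Both quotients equal $m_-/(Bg^4)+O^*(j_1/g^4)$, which is (S17). ∎

## V. Local density limit

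The local density approximation becomes exact in the limit (3). To show this, return to the trapped action with the source $j$.

For $|j|\le\beta\nu/2$, its Gaussian covariance has absolute row sums at most $2/(\beta\nu)$. Integration by parts and (S3) give $\mathbb E|\varphi_x|^2\le C(g)$. This remains true when bond terms are weakened.

Divide the lattice into squares of side $\ell$. Switch off the hopping and source terms between different squares, and make $V$ constant on each square. By the moment bound and Lemma 1, the logarithm of the integral (S2) changes by at most $C(g)N^2(\ell^{-1}+\omega\ell)$. The integral now factorizes over the squares.

The same comparison for a uniform gas shows that $p(j)$ exists. Letting $\omega\to0$ and then $\ell\to\infty$, we find that $\omega^2\ln\int d\varphi\,e^{-S}$ converges to the spatial integral of the uniform pressures. By convexity, every limit point of its derivative at $j=0$ lies between the integrals of $G^-$ and $G^+$.

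With $u=2V$, the sum $\omega^2\sum_x$ becomes $\pi\int du$. The flat outer region and the short-range terms of (S4) contribute $O^*(e^{-cr})$. Hence $g_1(\mathbf r)$ lies between the two numbers

$$
\pi\int_0^1G^\pm(\mathbf r;u)\,du+O^*(e^{-cr}). \tag{S18}
$$

The exponential term is negligible for $r\ge g^{-\alpha}$. The local distance from threshold is

$$
m(u)=\nu+u-g^2\chi(\mu-u/2),\qquad m'(u)=1+O^*(g^2).
$$

We split the integral at $m(u)=C_1g^4$.

**Wings:** Insert (S16). Its error integrates to $O^*(g^2/r^2+g^4)$. In the Gaussian term, extending the lower limit of $m(u)$ to $m_+$ costs $O^*(g^4)$. Extending the upper limit to infinity costs $O^*(e^{-cr})$. What remains is

$$
\pi T\int_{m_+}^\infty\! dm'\,(-t_b\nabla^2+m')^{-1}_{0\mathbf r}=\pi T\int_0^\infty\frac{d\tau}{\tau}\,e^{-m_+\tau}p_\tau(\mathbf r).
$$

The local central limit theorem gives

$$
p_\tau(\mathbf r)=\frac{e^{-r^2/4t_b\tau}}{4\pi t_b\tau}+O(\tau^{-2}).
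$$

We use it for $\tau\ge r^{3/2}$. Shorter times contribute $O(e^{-c\sqrt r})$ for both the lattice and the continuum kernel. The remaining integral is a standard representation of $K_1$, with the result

$$
\frac{T}{r^2}\big[sK_1(s)+O(1/r)\big],\qquad s=r\sqrt{m_+/t_b}. \tag{S19}
$$

**Core:** This interval has length $O^*(m_-+g^4)$, and $B$ varies on it by a relative amount $O^*(g^2)$. Integrating (S17) gives

$$
\frac{\pi m_-^2}{2Bg^4}+O^*\!\Big(\theta^{1/2}\frac{m_-^2}{g^4}+\theta^{-7/2}g^4\Big). \tag{S20}
$$

Here we used $\theta^{-3/2}m_-\le\theta^{1/2}m_-^2/g^4+\theta^{-7/2}g^4$.

For $m<0$, the leading term of (S20) is $T/r_*^2$, and $sK_1(s)=1$ in (S19). Since $g^4\le g^{2\alpha}/r^2$ and $1/r\le g^\alpha$, all errors are $O^*(g^{\alpha/20})(1+\Psi)T/r^2$. Choosing $\delta$ small proves Theorem 1. ∎

**Other trap shapes:** For $2V=\min(|\omega x|^p,1)$ with $p>2$, the shells have measure proportional to $u^{2/p-1}du$. At $m=0$, the Gaussian term then scales as $r^{-4/p}$. The errors from (S16) and (S17) are $O^*(g^2r^{-4/p}+\theta^{-3/2}g^{8/p})$. They are relatively small for $\theta=g^{\alpha/5p}$, a choice for which the proof of Lemma 3 is unchanged.

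## VI. Scaling exponent at the largest distances

This section assumes the standard BKT description of the uniform gas [2]. Let $X$ be the deviation of the stiffness from its critical value, and let $Y$ be the rescaled vortex fugacity. While both are small,

$$
\frac{dX}{dl}=-Y^2,\qquad\frac{dY}{dl}=-XY,\qquad-\frac{d\ln G}{dl}=\frac14-\frac X8+O(X^2,Y^2).
$$

Since $X=-d\ln Y/dl$, the last equation gives $G\propto r^{-1/4}Y(l)^{-1/8}$.

The invariant $q=X^2-Y^2$ is linear in the distance from the transition. In the trap, $q=Q-{\rm const}\times u$. Absorbing the initial condition into $r_0$, we have $Y=\sqrt q/\sinh(\sqrt q\,l)$, continued to a sine for $q<0$. Thus

$$
G(r;q)\propto r^{-1/4}l^{1/8}\Big(\frac{\sinh\sqrt v}{\sqrt v}\Big)^{1/8},\qquad v=ql^2>-\pi^2 . \tag{S21}
$$

Higher-order terms in the flow give relative corrections that vanish as $l\to\infty$ at fixed $v$.

Shells with $v<-\pi^2$ have correlation length $\xi_q\sim r_0e^{\pi/\sqrt{|q|}}$, shorter than $r$. There $G\lesssim\xi_q^{-1/4}e^{-r/\xi_q}$. With $k=\ln(r/\xi_q)$, the measure is $|dq|=2\pi^2dk/(l-k)^3$. These shells therefore contribute $O(r^{-1/4}l^{-3})$. The same bound covers the layer where $Y$ is of order one.

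Integrating (S21) with $du\propto dv/l^2$ gives the larger contribution $r^{-1/4}l^{-15/8}\Phi(Ql^2)$, which is Eq. (6). Equation (7) is its logarithmic slope at $Q=0$.

For large $z$, $\Phi(z)\propto z^{7/16}e^{\sqrt z/8}$. Below the transition, Eq. (6) therefore crosses over to $r^{-\eta_0}/\ln r$, where $\eta_0=1/4-\sqrt Q/8$ is the exponent at the trap center.
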